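# A short proof that the dissipative scattering matrix is invertible exactly at regular energies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Faupin and Nicoleau proved that the scattering matrix of $H=H_0+V-iC^*C$ is invertible at an energy $\lambda$ if and only if $\lambda$ is not a spectral singularity. They also gave formulas for this matrix and its inverse. We give a short proof of all these statements for general $V$. If the absorption is switched on at a finite time, the formula for the scattering matrix follows from one resolvent identity and Duhamel's formula. The invertibility criterion then follows from the fact that $I-PQ$ is invertible if and only if $I-QP$ is. We also compute the norm of the inverse exactly.

## 1. The theorem

### Setting

Let $\mathcal H$ be a complex separable Hilbert space, with inner product linear in the second argument. Let $H_0\ge0$ be self-adjoint, $V$ symmetric and $C$ bounded, with $V$ and $C$ relatively compact with respect to $H_0$. Put
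$$H_V=H_0+V,\qquad H=H_V-iC^*C,\qquad R_V(z)=(H_V-z)^{-1},\qquad R(z)=(H-z)^{-1}.$$
Let $\Lambda=\sigma(H_0)$, with interior $\Lambda^\circ$. "Invertible" always means boundedly invertible.

The first four hypotheses of [FN] concern only the self-adjoint pair $(H_V,H_0)$.

* **(H1)** A unitary map $\mathcal F_0:\mathcal H\to L^2(\Lambda;\mathcal M)$ turns $H_0$ into multiplication by $\lambda$.
* **(H2)** $H_V$ has no singular continuous spectrum and no eigenvalue embedded in $\Lambda$. Its pure point subspace is finite dimensional.
* **(H3)** $V=G^*KG$, where $K$ and $G(H_0^{1/2}+1)^{-1}$ are bounded, and $G(H_0-z)^{-1}G^*$ is compact for non-real $z$.
* **(H4)** $G$ is strongly $H_0$-smooth with exponent $s_0\in(\frac12,1)$. That is, $(\mathcal F_0G^*g)(\lambda)=Z_0(\lambda)g$ with bounded operators $Z_0(\lambda)$ that are locally $s_0$-Hölder continuous in norm.

We quote one textbook result from self-adjoint scattering theory. It is needed to state the theorem, does not involve $C$, and is trivial when $V=0$.

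**Kato–Kuroda theorem** ([Y1, Chapters 4–5], [Y2, §§0.6–0.7]). *Under (H1)–(H4), the strong limits $W_\pm=\lim_{t\to\pm\infty}e^{itH_V}e^{-itH_0}$ exist. They are isometries onto $\mathcal H_{\rm ac}(H_V)$ and intertwine $H_0$ and $H_V$. The operator $\mathcal F_0W_+^*W_-\mathcal F_0^*$ is multiplication by a function $S_V(\lambda)$. On $\Lambda^\circ$, this function is unitary and norm continuous, and $S_V(\lambda)-I$ is compact.*

Set $\mathcal F_+=\mathcal F_0W_+^*$. It maps $\mathcal H_{\rm ac}(H_V)$ unitarily onto $L^2(\Lambda;\mathcal M)$, vanishes on the orthogonal complement, and satisfies
$$\mathcal F_+e^{-itH_V}=e^{-it\lambda}\mathcal F_+,\qquad \mathcal F_+W_-=S_V\mathcal F_0. \tag{1}$$
The last hypothesis is the strong $H_V$-smoothness of $C$.

* **(H5)** There are bounded operators $Z(\lambda):\mathcal H\to\mathcal M$ such that, for each $h\in\mathcal H$, $(\mathcal F_+C^*h)(\lambda)=Z(\lambda)h$ for a.e. $\lambda\in\Lambda$. On $\Lambda^\circ$, $Z$ is locally Hölder continuous in norm, with exponent $s\in(0,1)$.

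In [FN], $Z(\lambda)$ is written $\Gamma_+(\lambda)C^*$. Hypothesis 2.5 of [FN] asks for more than (H5), notably a bound on $C(R_V(\lambda+i0)-R_V(\lambda-i0))C^*$ that is uniform over $\Lambda^\circ$. We will not need that bound.

**Definition** [FN]. A point $\lambda\in\Lambda^\circ$ is *regular* if it is interior to a compact interval $J$ such that:

* $J$ contains no accumulation point of eigenvalues of $H$;
* the norm limit $CR(\mu-i0)C^*=\lim_{\varepsilon\downarrow0}CR(\mu-i\varepsilon)C^*$ exists uniformly for $\mu\in J$.

Otherwise $\lambda$ is a *spectral singularity*.

The wave operators and the scattering operator of the pair $(H,H_0)$ are
$$\Omega_-=\operatorname*{s-lim}_{t\to\infty}e^{-itH}e^{itH_0},\qquad \Omega_+=\operatorname*{s-lim}_{t\to\infty}e^{itH^*}e^{-itH_0},\qquad S=\Omega_+^*\Omega_-.$$
When the limits exist, replacing $t$ by $t+r$ shows that $S$ commutes with $e^{-irH_0}$. So $\mathcal F_0S\mathcal F_0^*$ is multiplication by an operator function $S(\lambda)$, the *scattering matrix*. Finally, put
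$$D(z)=I-iCR_V(z)C^*,\qquad D_\pm(\lambda)=D(\lambda\pm i0).$$
The boundary values exist by Lemma 2 below.

**Theorem** (Faupin–Nicoleau [FN, Theorems 2.6 and 2.9]). *Assume (H1)–(H5). Then $\Omega_\pm$ exist, and $S(\lambda)$ has a norm continuous version on $\Lambda^\circ$. For every $\lambda\in\Lambda^\circ$ the following hold.*

**(a)** *$D_+(\lambda)$ is invertible, with inverse $I+iCR(\lambda+i0)C^*$, and*
$$S(\lambda)=\big(I-2\pi Z(\lambda)D_+(\lambda)^{-1}Z(\lambda)^*\big)S_V(\lambda). \tag{2}$$
*Moreover, $S(\lambda)$ is a contraction and $S(\lambda)-I$ is compact. In particular $\|S(\lambda)\|=1$ if $\dim\mathcal M=\infty$.*

**(b)** *$S(\lambda)$ is invertible if and only if $\lambda$ is regular. In that case $D_-(\lambda)$ is invertible, with inverse $I+iCR(\lambda-i0)C^*$, and*
$$S(\lambda)^{-1}=S_V(\lambda)^{-1}\big(I+2\pi Z(\lambda)D_-(\lambda)^{-1}Z(\lambda)^*\big). \tag{3}$$

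Part (b) is the main result of [FN]. Most of the work behind it lies in part (a), so we prove both.

### Previous proofs

The proof in [FN] has four stages.

1. It proves global Kato smoothness of $C$ and imports four dissipative wave operators from Faupin–Fröhlich [FF]. Two of these are defined using the absolutely continuous subspace of the non-self-adjoint operator $H$.
2. It constructs the boundary values of $D(z)$, and those of $CR_V(z)f$ and $CR(z)f$ for smooth test vectors $f$.
3. It splits $\langle (S-I)f,g\rangle$ into three Abel-regularized integrals and rewrites two of them using the jump of the resolvent. Formula (2) results after cancellation.
4. It verifies (3) by multiplication. For the converse it constructs a vector in $\ker S(\lambda)$ using the Fredholm alternative.

Stages 3 and 4 are written out for $V=0$, and the extension to general $V$ is indicated.

I know of no simpler proof in the later literature. The survey [Fa] quotes the result from [FN]. Faupin and Frantz [FFz] extend the characterization of spectral singularities beyond the dissipative case. Alexander, Faupin and Richard [AFR, §2] obtain versions of (2) and (3) for Schrödinger operators, by following the computation of [FN] and multiplying out. There are also earlier treatments of dissipative scattering matrices under trace class [Ne] or finite rank [BMN] assumptions, which do not cover the present setting.

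### What is new

The main contribution is the proof.

* Stage 3 is replaced by the two identities (8) and (9) below. They compare two $L^2$ functions of time supported on a half-line. There are no terms to cancel and no boundary values of resolvents on test vectors to construct. General $V$ is treated directly.
* Stage 4 is replaced by one application of Jacobson's lemma. It gives both implications and produces (3), without compactness.
* No result from dissipative scattering theory is quoted. Global smoothness, the inverse wave operators and the absolutely continuous subspace of $H$ are not used.

Several ingredients are known, and we include their short proofs. Lemma 2(ii) is the Plemelj–Privalov argument. Step 1 of Section 3, and the use of Plancherel's theorem to pass between time and energy, come from Kato's theory of smooth operators [Ka]; see [FF] for the dissipative case. The positivity of $\operatorname{Re}D_+$ and the characterization of regular points through $D_-$ are ideas of [FN].

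The proof occupies Sections 2–4. Section 5 adds an exact formula for $\|S(\lambda)^{-1}\|$, which is not in [FN].

## 2. Two lemmas

**Lemma 1** (Jacobson). *Let $P:\mathcal H_1\to\mathcal H_2$ and $Q:\mathcal H_2\to\mathcal H_1$ be bounded. Then $I-PQ$ is invertible if and only if $I-QP$ is, and in that case*
$$(I-PQ)^{-1}=I+P(I-QP)^{-1}Q.$$

*Proof.* If $I-QP$ is invertible, multiplying the right side by $I-PQ$ on either side gives $I$. The converse follows by symmetry. ∎

**Lemma 2.**

(i) *A non-real $z$ lies in the resolvent set of $H$ if and only if $D(z)$ is invertible. In that case*
$$D(z)^{-1}=I+iCR(z)C^*,\qquad D(z)\,CR(z)=CR_V(z). \tag{4}$$

(ii) *$D$ extends norm continuously to $\Lambda^\circ$ from each half-plane, and*
$$D_+-D_-=2\pi Z^*Z,\qquad D_+^*=2I-D_-. \tag{5}$$

(iii) *$D_+(\lambda)$ is invertible for every $\lambda\in\Lambda^\circ$.*

*Proof.* (i) Take $P=iCR_V(z)$ and $Q=C^*$ in Lemma 1. Then $I-PQ=D(z)$ and $I-QP=(H-z)R_V(z)$. The latter is invertible exactly when $H-z$ is, with inverse $(H_V-z)R(z)$. This gives the equivalence and the first formula. The second formula is the resolvent identity $R-iR_VC^*CR=R_V$, multiplied on the left by $C$.

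(ii) Let $X=[a,b]\subset\Lambda^\circ$ and $M=Z^*Z$. By (H2) and (1), $\mathbf 1_X(H_V)=\mathcal F_+^*\mathbf 1_X\mathcal F_+$. Hence, for non-real $z$ with $\lambda=\operatorname{Re}z\in(a,b)$,
$$CR_V(z)C^*=C\,\mathbf 1_{\mathbb R\setminus X}(H_V)R_V(z)C^*+\int_a^b\frac{M(\mu)-M(\lambda)}{\mu-z}\,d\mu+M(\lambda)\int_a^b\frac{d\mu}{\mu-z}.$$
The first term is analytic across $(a,b)$. The second is continuous across $(a,b)$, because its integrand is $O(|\mu-\lambda|^{s-1})$ uniformly in $z$. The scalar integral extends continuously from each side, with boundary values $\log\frac{b-\lambda}{\lambda-a}\pm i\pi$. This gives the extensions and the first identity in (5). The second follows from $D(z)^*=2I-D(\bar z)$.

(iii) By (5), $D_++D_+^*=2I+2\pi Z^*Z\ge 2I$. So both $D_+$ and $D_+^*$ are bounded below. ∎

## 3. Proof of (a)

Write $U_t=e^{-itH_V}$ and $T_t=e^{-itH}$. Since $H-H_V$ is bounded, $T_t$ is a strongly continuous group and Duhamel's formula applies. For $g$ in the domain of $H$ we have $\frac{d}{dt}\|T_tg\|^2=-2\|CT_tg\|^2$. By integration and density,
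$$\|T_t\|\le1\quad(t\ge0),\qquad \int_0^\infty\|CT_tg\|^2\,dt\le\tfrac12\|g\|^2\quad(g\in\mathcal H). \tag{6}$$
The same holds for $T_t^*=e^{itH^*}$. On $L^2(\mathbb R;\mathcal H)$ we use the Fourier transform $\hat y(\lambda)=\int e^{i\lambda t}y(t)\,dt$.

Call $v\in\mathcal H_{\rm ac}(H_V)$ *good* if $\mathcal F_+v$ vanishes outside $\{\lambda:|\lambda|+\|Z(\lambda)\|\le n\}$ for some $n$. Good vectors are dense in $\mathcal H_{\rm ac}(H_V)$. For good $v$, put $x(t)=CU_tv$. For every $h\in\mathcal H$, (1) and (H5) give
$$\langle h,x(t)\rangle=\langle\mathcal F_+C^*h,\mathcal F_+U_tv\rangle=\int_\Lambda e^{-it\lambda}\big\langle h,Z(\lambda)^*(\mathcal F_+v)(\lambda)\big\rangle\,d\lambda.$$
Since $Z^*\mathcal F_+v\in L^1\cap L^2$, Plancherel's theorem yields
$$x\in L^2(\mathbb R;\mathcal H),\qquad \hat x=2\pi Z^*\mathcal F_+v\quad\text{on }\Lambda. \tag{7}$$

**Step 1: the wave operators exist.** Let $v$ be good, $\|g\|=1$ and $0\le a<b$. By Duhamel's formula, Cauchy–Schwarz and (6),
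$$|\langle g,(T_bU_{-b}-T_aU_{-a})v\rangle|=\Big|\int_a^b\langle CT_r^*g,x(-r)\rangle\,dr\Big|\le\|x\|_{L^2(-\infty,-a)}.$$
The right side does not depend on $g$ and tends to $0$ as $a\to\infty$. So the contractions $T_tU_{-t}$ converge strongly on good vectors, hence on $\mathcal H_{\rm ac}(H_V)$. The same argument, with $CT_rg$ and $x(r)$, applies to $T_t^*U_t$.

Now $\|e^{-itH_0}f-U_tW_\pm f\|\to0$ as $t\to\pm\infty$, for every $f$. Therefore $\Omega_\pm$ exist, and
$$\Omega_-=\operatorname*{s-lim}_{t\to\infty}T_tU_{-t}W_-,\qquad \Omega_+=\operatorname*{s-lim}_{t\to\infty}T_t^*U_tW_+.$$
Taking adjoints in the second limit, $\mathcal F_+U_{-t}T_t\to\mathcal F_0\Omega_+^*$ weakly.

**Step 2: switch on the absorption at time $-\tau$.** Let $v=W_-f$ be good. Fix $\tau>0$ and a compact interval $X\subset\Lambda^\circ$. For $t\ge-\tau$ put
$$u(t)=T_{t+\tau}U_{-\tau}v,\qquad y_\tau(t)=Cu(t),\qquad x_\tau(t)=CU_tv,$$
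and set $y_\tau=x_\tau=0$ for $t<-\tau$. Both functions are in $L^2$, by (6) and (7).

For $\operatorname{Im}z>0$, their Fourier–Laplace transforms are
$$\hat y_\tau(z)=-ie^{-iz\tau}\,CR(z)U_{-\tau}v,\qquad \hat x_\tau(z)=-ie^{-iz\tau}\,CR_V(z)U_{-\tau}v.$$
So $D(z)\hat y_\tau(z)=\hat x_\tau(z)$ by (4). Let $z=\lambda+i\varepsilon$ and $\varepsilon\downarrow0$. The function $\hat y_\tau(\cdot+i\varepsilon)$ is the Fourier transform of $e^{-\varepsilon t}y_\tau$. It converges to $\hat y_\tau$ in $L^2$, because $y_\tau$ vanishes for $t<-\tau$. The same holds for $x_\tau$, and $D(\cdot+i\varepsilon)\to D_+$ uniformly on $X$. Hence
$$\hat y_\tau=D_+^{-1}\hat x_\tau\qquad\text{in }L^2(X;\mathcal H). \tag{8}$$

Next, Duhamel's formula reads $U_{-t}u(t)=v-\int_{-\tau}^tU_{-r}C^*y_\tau(r)\,dr$. Apply $\mathcal F_+$, and use $u(t)=T_tu(0)$, (1) and (H5):
$$\mathcal F_+U_{-t}T_t\,u(0)=\mathcal F_+v-Z(\lambda)\int_{-\tau}^te^{i\lambda r}y_\tau(r)\,dr\qquad\text{in }L^2(X;\mathcal M).$$
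Let $t\to\infty$. The left side converges weakly by Step 1. The right side converges in norm by Plancherel's theorem, since $Z$ is bounded on $X$. We obtain
$$\mathcal F_0\Omega_+^*\,T_\tau U_{-\tau}v=\mathcal F_+v-Z\hat y_\tau\qquad\text{in }L^2(X;\mathcal M). \tag{9}$$

**Step 3: let $\tau\to\infty$.** Substitute (8) into (9). As $\tau\to\infty$, we have $T_\tau U_{-\tau}v\to\Omega_-f$ and $\hat x_\tau\to\hat x$ in $L^2$. By (7) and (1),
$$\mathcal F_0Sf=\mathcal F_+v-ZD_+^{-1}\hat x=(I-2\pi ZD_+^{-1}Z^*)\,S_V\,\mathcal F_0f\qquad\text{on }X.$$
The vectors $f$ with $W_-f$ good are dense, and $X$ is arbitrary. So (2) holds a.e. on $\Lambda^\circ$. Its right side is norm continuous, and is therefore the continuous version of $S(\lambda)$.

The formula for $D_+^{-1}$ is the limit of (4) from the upper half-plane. Since $\|S\|\le1$, continuity gives $\|S(\lambda)\|\le1$ everywhere on $\Lambda^\circ$. Finally, $C$ is relatively compact, so $D(z)-I$ and its norm limits $D_\pm-I$ are compact. By (5), $Z(\lambda)$ is compact, and by (2) so is $S(\lambda)-I$. ∎

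## 4. Proof of (b)

**$S(\lambda)$ is invertible if and only if $D_-(\lambda)$ is.** Fix $\lambda\in\Lambda^\circ$ and take $P=Z$, $Q=2\pi D_+^{-1}Z^*$ in Lemma 1. By (2) and (5),
$$I-PQ=S(\lambda)S_V(\lambda)^{-1},\qquad I-QP=D_+^{-1}(D_+-2\pi Z^*Z)=D_+^{-1}D_-.$$
This proves the equivalence. Lemma 1 also gives $(I-PQ)^{-1}=I+2\pi ZD_-^{-1}Z^*$, which is (3).

**$D_-(\lambda)$ is invertible if and only if $\lambda$ is regular.** Suppose $\lambda$ is regular. By (4), $I+iCR(\lambda-i\varepsilon)C^*$ is a two-sided inverse of $D(\lambda-i\varepsilon)$ for small $\varepsilon>0$. Both operators converge in norm as $\varepsilon\downarrow 0$. So $I+iCR(\lambda-i0)C^*$ is the inverse of $D_-(\lambda)$.

Conversely, suppose $D_-(\lambda)$ is invertible. For small $\delta>0$, the continuous extension of $D$ from the lower half-plane is then invertible on the compact rectangle
$$\{\mu-i\varepsilon:\ |\mu-\lambda|\le2\delta,\ 0\le\varepsilon\le\delta\},$$
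whose top side lies in $\Lambda^\circ$. Its inverse is uniformly continuous there. By Lemma 2(i), the rectangle contains no non-real spectrum of $H$, and $CR(\mu-i\varepsilon)C^*$ converges uniformly for $\mu\in J=[\lambda-\delta,\lambda+\delta]$.

It remains to check the condition on eigenvalues. If $Hw=zw$ with $\|w\|=1$, then $\operatorname{Im}z=-\|Cw\|^2\le0$. If $z$ is real, this gives $Cw=0$ and $H_Vw=zw$, so $z\notin\Lambda^\circ$ by (H2). Thus a complex neighbourhood of $J$ contains no eigenvalue of $H$, and $\lambda$ is regular. ∎

This completes the proof of the theorem.

## 5. The norm of the inverse

Part (b) has an exact quantitative form. Up to conventions, $I+2iCR(z)C^*$ is the characteristic function of $H$. The identity below is thus in the spirit of the known relations between characteristic functions and scattering matrices (see [BMN]).

**Proposition.** *If $\lambda\in\Lambda^\circ$ is regular, then*
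$$\|S(\lambda)^{-1}\|=\|I+2iCR(\lambda-i0)C^*\|.$$

*Proof.* Put $B=\sqrt{2\pi}\,Z$, $E=D_-^{-1}$ and $N=BE$. By (5), $D_-+D_-^*+B^*B=2I$. Multiplying by $E$ on one side and $E^*$ on the other, in both orders, gives
$$E+E^*+EB^*BE^*=2EE^*,\qquad E+E^*+N^*N=2E^*E.$$
Consequently
$$(I+BEB^*)(I+BEB^*)^*=I+2NN^*,\qquad (2E-I)^*(2E-I)=I+2N^*N.$$
So $I+BEB^*$ and $2E-I$ both have norm $(1+2\|N\|^2)^{1/2}$. By part (b), the first operator is $S_V(\lambda)S(\lambda)^{-1}$ and the second is $I+2iCR(\lambda-i0)C^*$. Since $S_V(\lambda)$ is unitary, the result follows. ∎

**Corollary.** *Suppose $\Lambda\setminus\Lambda^\circ$ has measure zero. Then $S$ is invertible if and only if every $\lambda\in\Lambda^\circ$ is regular and*
$$\sup_{\lambda\in\Lambda^\circ}\|CR(\lambda-i0)C^*\|<\infty.$$

*Proof.* By part (b) and the Proposition, the condition says that every $S(\lambda)$ is invertible and the inverses are uniformly bounded. This implies that $S$ is invertible. Conversely, if $S$ is invertible, then $S^*S\ge cI$ and $SS^*\ge cI$ for some $c>0$. These inequalities pass to $S(\lambda)$ for a.e. $\lambda$, and by continuity for every $\lambda\in\Lambda^\circ$. So each $S(\lambda)$ is invertible, with $\|S(\lambda)^{-1}\|\le c^{-1/2}$. ∎

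Theorem 2.10 of [FN] assumes that $\Lambda\setminus\Lambda^\circ$ is finite, and that $CR(\lambda-i0)C^*$ is bounded near each of its points and near $+\infty$. It concludes that $S$ is invertible exactly when $\Lambda^\circ$ contains no spectral singularity. Since $CR(\lambda-i0)C^*$ is continuous on the set of regular points, the Corollary contains this criterion. It also shows that those boundedness assumptions are necessary for $S$ to be invertible.
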